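# MIMO Multiway Relaying with Pairwise Data Exchange: Differential Signal Alignment and Near-Optimal Degrees of Freedom

Claude

*Autonomous unpublished manuscript*

***Abstract*—We study the degrees of freedom (DoF) of the multiple-input multiple-output (MIMO) multiway relay channel with $L$ clusters of $K$ users, where every two users in a cluster exchange private messages. The users have $M$ antennas each, the relay has $N$, and the channel is constant. We show that, by differentiating polynomial signals with respect to the channel coefficients, the nodes can emulate any commuting triangular coupling between time slots. For $L=1$, the $K$-user MIMO Y channel, this determines the DoF capacity to within a factor of $7/8$ throughout the range left open by earlier work, and to within $25/27$ when $N/M$ is an integer. For every $L$, every $K$ and every integer $N/M$, it determines the loss relative to the cut-set bound to within a factor of two. For $2\le N/M\le K/2$, the DoF capacity is $2N\big(1-\Theta\big(\frac{N^2}{LK^2M^2}\big)\big)$. The exact value in general remains open.**

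## I. Introduction

Physical-layer network coding (PNC) lets a relay forward the sum of two messages at the cost of one [1]. In the multiway relay channel (mRC) [2], many users share the relay. A basic question is how much of this doubling survives when the relay has many more antennas than a user, so that the signal spaces of two users do not intersect.

Yuan [3] developed systematic signal space alignment for the clustered MIMO mRC with full data exchange, and raised the problem of narrowing the gap to the DoF capacity. We address that problem for the companion model, *pairwise data exchange* [4]. Here each user must be aligned with $K-1$ partners on different messages.

The single-cluster case is the $K$-user MIMO Y channel. Its DoF were found for $K=3$ in [5], [6] and for $K=4$ in [7]. For general $K$, the scheme of Wang and Yuan [8] gives at most $N^2/(N-M)$ DoF when $N>2M$, even as $K\to\infty$. For large $N/M$ this is barely more than the $N$ DoF of decode-and-forward. Liu and Tao [9] proved an upper bound, which is close to $2N$ when $K\gg N/M$, and showed that it is tight for $N/M\le 2+\frac{4}{K(K-1)}$ and for $N/M\ge K-2$. Between these ranges, to our knowledge, the published bounds differ by a factor that approaches two.

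This paper closes most of that gap. Write $\beta=N/M$.

1. For the Y channel, we achieve at least $7/8$ of the Liu–Tao bound over the whole open range. For integer $\beta$, which includes all networks of single-antenna users, we achieve at least $25/27$ of it (Theorem 5).
2. For arbitrary $L$ and $K$ and integer $\beta$, we determine the loss relative to the cut-set bound to within a factor of two (Theorem 7).
3. For $2\le\beta\le K/2$, we show that the fraction of the cut-set bound that is lost is of order $\beta^2/(LK^2)$, so it decays quadratically in the cluster size (Corollary 8).

The last two results rest on a scheme in which the misalignment of *all* pairs falls into one subspace. Its dimension is $(\beta-1)^2$ times the number of streams a typical user sends to one partner, however many users there are.

Our signals are polynomials in the channel coefficients, as in asymptotic and real interference alignment [10], [11]. Following Niesen and Whiting [12], each receiver decodes the whole polynomial it observes. Complex channels are handled, as in [13], by Diophantine approximation on complex manifolds [14]. The new step is to *differentiate* these polynomials. The resulting coupling of slots resembles piggybacking in storage codes [15], and our product of slot spaces resembles the supersymbols of blind interference alignment [16].

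Section II sets up the model and the basic tools. Section III treats one cluster, Section IV treats arbitrary $L$ and $K$, and Section V concludes.

## II. Preliminaries

### A. Notation

Bold lowercase and uppercase letters denote vectors and matrices. We write $\mathbf A^T$ for the transpose, $\mathrm{null}(\mathbf A)$ for the nullspace, and $\otimes$ for the tensor product. Throughout, $\beta=N/M$.

### B. System Model

There are $LK$ users, grouped into $L$ clusters of size $K\ge2$. Two users of the same cluster are called *partners*. User $k$ has an independent message $W_{kl}$ for each partner $l$. In each time slot,

$$\mathbf y_R=\sum_{k=1}^{LK}\mathbf H_k\mathbf x_k+\mathbf z_R,\qquad \mathbf y_k=\mathbf G_k^T\mathbf x_R+\mathbf z_k, \tag{1}$$

where $\mathbf H_k,\mathbf G_k\in\mathbb C^{N\times M}$ and the noise entries are independent $\mathcal{CN}(0,1)$ variables. All nodes are full duplex, have power constraint $P$, and may use their past received signals when encoding.

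The channel is constant and known to all nodes. The uplink coefficients are drawn from a distribution with a density, and so are the downlink coefficients. All results hold with probability one.

### C. Linear Processing at Users and Relay

We design the uplink over a virtual channel. Regard the $\nu=LKMN$ entries of the matrices $\mathbf H_k$ as indeterminates $t_1,\dots,t_\nu$, and let $\mathbb F=\mathbb Q(t_1,\dots,t_\nu)$. Any $N$ columns of $[\mathbf H_1,\dots,\mathbf H_{LK}]$ are linearly independent over $\mathbb F$.

*Definition 1:* A *coupling* of $T$ slots is a family of strictly lower triangular, pairwise commuting matrices $\boldsymbol\Delta_1,\dots,\boldsymbol\Delta_\nu\in\mathbb F^{T\times T}$. The *coupled channel*
$$\widehat{\mathbf H}_k:\mathbb F^M\otimes\mathbb F^T\to\mathbb F^N\otimes\mathbb F^T$$
is obtained from $\mathbf H_k$ by replacing each entry $t_i$ with $t_i\mathbf I_T+\boldsymbol\Delta_i$.

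*Definition 2:* Let user $k$ hold $\mathbf w_k=(\mathbf w_{kl})_l$, where $l$ runs over its partners and $\mathbf w_{kl}$, $\mathbf w_{lk}$ are vectors over $\mathbb F$ of equal length. An *$(S,T)$ scheme* consists of a coupling of $T$ slots and matrices $\mathbf U_k,\boldsymbol\Phi$ over $\mathbb F$ such that

$$\boldsymbol\Phi\sum_k\widehat{\mathbf H}_k\mathbf U_k\mathbf w_k=(\mathbf w_{kl}+\mathbf w_{lk})_{k<l} \tag{2}$$

for all $\{\mathbf w_k\}$, where the right side has $S$ entries.

### D. Degrees of Freedom

Let $C(P)$ be the sum capacity. The DoF capacity $d_{\rm sum}$ is the limit of $C(P)/\log P$ as $P\to\infty$. We do not need this limit to exist, since our lower bounds hold for the lower limit and our upper bounds for the upper limit. The cut-set bound [4] is

$$d_{\rm cut}=\min(2N,LKM).$$

It is achieved by two-way relaying when $\beta\le1$ and by decode-and-forward when $\beta\ge LK$. We therefore assume $1\le\beta\le LK$.

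The first lemma says that a coupling costs no DoF.

*Lemma 1:* If an $(S,T)$ scheme exists, then $d_{\rm sum}\ge 2S/T$ for the channel (1).

For the outer bound, write an integer $s\in[0,LK]$ as $s=jK+s'$ with $0\le s'<K$, and define

$$\gamma_s=\frac{j\binom K2+\binom{s'}2}{L\binom K2}.$$

*Lemma 2:* We have

$$d_{\rm sum}\le d_{\rm ub}\triangleq\min_{0\le s\le LK}\frac{2\max(N,sM)}{1+\gamma_s}\le d_{\rm cut}. \tag{3}$$

For $L=1$, and for $K=2$, Lemma 2 is due to Liu and Tao [9]. We include a genie-aided proof to cover all $L$ and adaptive encoders. The two lemmas are proved in Appendices A and B.

## III. The Case of $L=1$

### A. Preliminary Discussions

An example shows where couplings come from. Suppose that the signals are polynomials in $t_1,\dots,t_\nu$, and let $\partial=\partial/\partial t_i$. Each user sends $\mathbf x_k$ in one slot and $\mathbf x_k'-\partial\mathbf x_k$ in the next. From the two noiseless outputs $\mathbf y$ and $\mathbf y'$, the relay computes

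$$\mathbf y'+\partial\mathbf y=\sum_k\mathbf H_k\mathbf x_k'+\sum_k(\partial\mathbf H_k)\mathbf x_k .$$

The last term copies the first-slot symbol of one chosen user antenna to one chosen relay antenna in the second slot.

More generally, split the slots into *early* and *late* ones, and couple only from early to late. All products $\boldsymbol\Delta_i\boldsymbol\Delta_j$ then vanish, so the matrices commute. Hence any linear function of the early inputs can be added to the late outputs. We use this as follows, for any $L$.

*Property 1:* Suppose that the relay wants scalars of the form $a+b$, where $a$ is a linear function of the early inputs and $b$ is a linear function of the symbols of one user, the *owner*. Suppose that all users own equally many scalars. Then, after $MN$ repetitions, the scalars can be delivered at the rate of $N$ per late slot.

To see this, let $N$ distinct antennas each send one $b$ in a late slot, and let the coupling add the matching $a$ along the same channel column. These $N$ columns are independent, so the relay recovers $N$ scalars. Round-robin scheduling of the $LKM\ge N$ antennas fills all late slots and uses all antennas equally often. Below we count slots per repetition, so the counts may be fractional.

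### B. Main Result

We have two schemes, proved in Subsections III-C and III-D.

*Lemma 3:* For $L=1$ and $1\le\beta\le K-1$,

$$d_{\rm sum}\ge N\left(2-\frac{\beta-1}{K-1}\right). \tag{4}$$

*Lemma 4:* For $L=1$ and $2\le\beta\le K-2$, let $K'=K-\lceil\beta\rceil$. Then

$$d_{\rm sum}\ge\frac{2N}{1+(\beta-1)^2/\sigma},\qquad \sigma\triangleq\binom{K'}2+K'(\beta-1)+(\beta-1)^2. \tag{5}$$

Lemma 4 is the stronger one when $K$ is large compared with $\beta$, and it gives the quadratic law of Section IV. Lemma 3 gives the following uniform guarantee.

*Theorem 5:* For the $K$-user MIMO Y channel with $2\le\beta\le K-2$,

$$\max\left(\frac78,\ \frac{25}{27}-\frac1K\right)d_{\rm ub}\le d_{\rm sum}\le d_{\rm ub}.$$

If $\beta$ is an integer, then $d_{\rm sum}\ge\frac{25}{27}d_{\rm ub}$.

*Proof:* Here $\gamma_s=\frac{s(s-1)}{K(K-1)}$. For integer $\beta$, put $y=\frac{\beta-1}{K-1}$, so that $\gamma_\beta\ge y^2$. By (3) and (4),

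$$\frac{d_{\rm sum}}{d_{\rm ub}}\ge\left(1-\frac y2\right)(1+y^2)=1-\frac{y(1-y)^2}2\ge\frac{25}{27}.$$

Otherwise let $s=\lfloor\beta\rfloor$, so that $2\le s\le K-3$. Using $s$ and $s+1$ in (3),

$$\frac{d_{\rm sum}}{d_{\rm ub}}\ge\left(1-\frac{\beta-1}{2(K-1)}\right)\max\left(1+\gamma_s,\ \frac{\beta(1+\gamma_{s+1})}{s+1}\right). \tag{33}$$

With $u=s/(K-1)$, the right side is at least

$$\left(1-\frac u2\right)(1+\gamma_s)=1-\frac{u(1-u)^2}2-\frac{u(1+u)(2-u)}{2K}.$$

On $[0,1]$ this is at least $\frac{25}{27}-\frac1K$. For $K\ge9$ it is also at least $\frac78+\frac1{18}(u-\frac12)^2(9-8u)\ge\frac78$.

It remains to check $5\le K\le8$. On $[s,s+1]$, the product with the first entry of the maximum decreases in $\beta$, and the product with the second increases. The worst case is therefore $\beta=(s+1)\frac{1+\gamma_s}{1+\gamma_{s+1}}$. The values there, rounded down, are:

| | $s=2$ | $s=3$ | $s=4$ | $s=5$ |
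|---|---|---|---|---|
| $K=5$ | 0.888 | | | |
| $K=6$ | 0.888 | 0.908 | | |
| $K=7$ | 0.894 | 0.899 | 0.926 | |
| $K=8$ | 0.902 | 0.897 | 0.912 | 0.940 |

All exceed $7/8$. ■

Table I compares the bounds for single-antenna users.

TABLE I. TOTAL DOF FOR $L=1$ AND $M=1$

| $(K,N)$ | Ceiling of the scheme in [8] | Lemma 3 | Lemma 4 | $d_{\rm ub}$ | $d_{\rm cut}$ |
|---|---|---|---|---|---|
| (6, 3) | 4.50 | 4.80 | 4.59 | 5.00 | 6 |
| (20, 4) | 5.33 | 7.37 | 7.61 | 7.76 | 8 |
| (100, 10) | 11.11 | 19.09 | 19.67 | 19.82 | 20 |
| (100, 80) | 81.01 | 96.16 | 89.94 | 97.66 | 100 |

### C. Proof of Lemma 3

Let $R=KM-N$, so that $M\le R\le(K-1)M$. Let the columns of $\mathbf B\in\mathbb F^{KM\times R}$ be a basis of $\mathrm{null}([\mathbf H_1,\dots,\mathbf H_K])$, and let $\mathbf B_k$ be its $M\times R$ block for user $k$. Any $R$ rows of $\mathbf B$ are independent, because no nonzero null vector is supported on $N$ coordinates.

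*1) Signaling:* User $k$ holds $\mathbf v_k\in\mathbb F^R$ and $\mathbf u_{kl}\in\mathbb F^M$ for each $l\ne k$. Define

$$\mathbf e_{kl}=\mathbf u_{kl}+\mathbf B_k\mathbf v_l .$$

There are $K$ early slots. In slot $l$, user $l$ sends $-\mathbf B_l\mathbf v_l$ and every other user $k$ sends $\mathbf u_{kl}$. For each $l$, choose any $R-M$ coordinates of $(\mathbf e_{kl})_{k\ne l}$ and deliver them by Property 1, with owner $l$.

These observations determine every $\mathbf e_{kl}$. By linearity, it suffices to show that the $\mathbf e_{kl}$ vanish when the observations do. If the output of early slot $l$ is zero, its stacked input equals $-\mathbf B\mathbf c$ for some $\mathbf c$. The vector $\mathbf B(\mathbf v_l-\mathbf c)$ then has $l$-th block zero and $k$-th block $\mathbf e_{kl}$ for $k\ne l$. It has at least $M+(R-M)=R$ zero coordinates, so it is zero.

*2) Forming pairwise sums:* For $k<l$, the relay knows

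$$(\mathbf e_{kl},\mathbf e_{lk})=\underbrace{(\mathbf u_{kl},\mathbf B_l\mathbf v_k)}_{\mathbf a_{kl}}+\underbrace{(\mathbf B_k\mathbf v_l,\mathbf u_{lk})}_{\mathbf a_{lk}} .$$

Each $\mathbf a_{kl}$ depends only on the symbols of user $k$. Run $K-1$ copies and stack them, so that $\mathbf a_{kl}\in\mathbb F^{2M(K-1)}$. Let $m=(K-1)M+R$. For matrices $\boldsymbol\Pi_{kl}=\boldsymbol\Pi_{lk}\in\mathbb F^{m\times2M(K-1)}$, put $\mathbf w_{kl}=\boldsymbol\Pi_{kl}\mathbf a_{kl}$. The relay can compute every $\mathbf w_{kl}+\mathbf w_{lk}$.

The map from the symbols of user $k$ to $(\mathbf w_{kl})_l$ is square, of size $(K-1)m$. For a fixed $k$, the following coordinate selections make it invertible. In each copy, select all coordinates of the $\mathbf u_{kl}$ and $R$ coordinates of $(\mathbf B_l\mathbf v_k)_{l\ne k}$. Rotate the latter selection cyclically among the $K-1$ partners from copy to copy. Each partner then receives exactly $m$ coordinates, and every $\mathbf v_k$ is determined.

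Thus the determinant for each user is a nonzero polynomial in the entries of the $\boldsymbol\Pi_{kl}$. Since $\mathbb F$ is infinite, one choice makes all $K$ determinants nonzero. Inverting the $K$ maps gives the precoders of Definition 2.

*3) Counting:* Each copy carries $Km$ symbols, that is, $Km/2$ sums. It uses $K+K(R-M)/N=K(K-1)M/N$ slots. Lemma 1 gives $d_{\rm sum}\ge\frac{Nm}{(K-1)M}$, which is (4). ■

### D. Proof of Lemma 4

Call $\lceil\beta\rceil$ of the users *hubs* and the other $K'\ge2$ users *ordinary*. Select $N$ hub antennas and number them user by user. Their channel columns form an invertible matrix $\mathbf H_{\rm hub}$.

*1) One ordinary user:* Let $\mathcal A=\mathbb F^{N-M}$ represent $N-M$ early slots, and let $\mathcal B=\mathbb F^M$ represent $M$ late slots. Write the early and late inputs of user $k$ as $\mathbf X\in\mathbb F^{M\times(N-M)}$ and $\mathbf X'\in\mathbb F^{M\times M}$. Couple the slots so that the late output is

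$$\mathbf H_k\mathbf X'+\mathbf J\mathbf X^T,$$

where $\mathbf J$ consists of the last $N-M$ columns of $\mathbf I_N$.

The matrix $[\mathbf H_k,\mathbf J]$ is invertible, so each late output $\mathbf z\in\mathbb F^N\otimes\mathcal B$ comes from exactly one input. The accompanying early output is $\Lambda_k\mathbf z$ for a linear map $\Lambda_k:\mathbb F^N\otimes\mathcal B\to\mathbb F^N\otimes\mathcal A$.

*2) The coupling:* Take one factor $\mathcal A\oplus\mathcal B$ for each ordinary user, and form the slot space

$$\bigotimes_k(\mathcal A\oplus\mathcal B)=\bigoplus_I\mathcal W_I .$$

Here $I$ runs over sets of ordinary users, and $\mathcal W_I$ has $\mathcal B$ in the factors indexed by $I$ and $\mathcal A$ elsewhere.

Let the coupling matrices of user $k$ act on the $k$-th factor only. Matrices of different users commute, and products of two matrices of the same user vanish. All of them increase $|I|$, so they are strictly lower triangular when the slots are ordered by $|I|$.

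Extend $\Lambda_k$ by the identity on the other slot factors. Step 1 gives the following fact.

> (∗) If $k\in I$ and $\mathbf z\in\mathbb F^N\otimes\mathcal W_I$, user $k$ can produce exactly the received signal $\mathbf z+\Lambda_k\mathbf z$, using only the slots of $\mathcal W_I$ and $\mathcal W_{I\setminus\{k\}}$.

Keep only the slots of $\mathcal W_\emptyset$, of the $\mathcal W_k$, and of the $\mathcal W_{kl}$. The deleted slots span an invariant subspace of every coupling matrix, so the induced matrices on the quotient still commute.

Finally, append a copy $\mathcal W'$ of $\mathcal W_\emptyset$, on which all coupling matrices vanish. The hubs are coupled only from $\mathcal W_\emptyset$ to $\mathcal W'$. A symbol sent by hub antenna $a$ in $\mathcal W_\emptyset$ is added to the corresponding slot of $\mathcal W'$, along the channel column of hub antenna $a+M \pmod N$. Since $N\ge2M$, these two antennas belong to different users.

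No coupling matrix maps into $\mathcal W_\emptyset$ or out of $\mathcal W'$. Every product involving a hub's coupling matrix is therefore zero, and Definition 1 is satisfied.

*3) Signaling:* We superpose three kinds of exchange.

(a) *Two ordinary users* $k,l$ hold $\mathbf w_{kl},\mathbf w_{lk}\in\mathbb F^N\otimes\mathcal W_{kl}$. User $k$ applies (∗) both to $\mathbf w_{kl}$ and to $\Lambda_l\mathbf w_{kl}\in\mathbb F^N\otimes\mathcal W_k$. User $l$ acts symmetrically. With $\mathbf s_{kl}=\mathbf w_{kl}+\mathbf w_{lk}$, the relay receives

$$\underbrace{\mathbf s_{kl}}_{\text{in }\mathcal W_{kl}}+\underbrace{\Lambda_k\mathbf s_{kl}}_{\text{in }\mathcal W_l}+\underbrace{\Lambda_l\mathbf s_{kl}}_{\text{in }\mathcal W_k}+\underbrace{\Lambda_k\Lambda_l\mathbf w_{kl}+\Lambda_l\Lambda_k\mathbf w_{lk}}_{\text{in }\mathcal W_\emptyset}. \tag{6}$$

The maps $\Lambda_k$ and $\Lambda_l$ need not commute, because both act on the antenna factor. This is the only misalignment, and for every pair it lies in the same slots $\mathcal W_\emptyset$.

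(b) *An ordinary user $k$ and the hubs* exchange $\mathbf v_k,\mathbf v_k'\in\mathbb F^N\otimes\mathcal W_k$. The hub antennas send $\mathbf v_k'$ in the slots of $\mathcal W_k$, and user $k$ applies (∗) to $(\mathbf H_{\rm hub}\otimes\mathbf I)\mathbf v_k$. The relay receives $(\mathbf H_{\rm hub}\otimes\mathbf I)(\mathbf v_k+\mathbf v_k')$ in $\mathcal W_k$, plus a term in $\mathcal W_\emptyset$.

(c) *The hubs* send fresh symbols from their $N$ antennas in all slots of $\mathcal W_\emptyset$ and $\mathcal W'$. In a slot of $\mathcal W'$, the column of antenna $a+M$ carries the sum of its own symbol and a symbol of antenna $a$.

*4) Decoding and counting:* The relay ignores $\mathcal W_\emptyset$. It reads the sums in (a) from the $\mathcal W_{kl}$, and subtracts their contributions (6) from the $\mathcal W_k$. It then inverts $\mathbf H_{\rm hub}$ to obtain the sums in (b) and (c). Every slot outside $\mathcal W_\emptyset$ thus yields $N$ sums.

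Let $\omega=\dim\mathcal W_{kl}$. Since $\dim\mathcal A/\dim\mathcal B=\beta-1$,

$$\dim\mathcal W_k=(\beta-1)\omega,\qquad \dim\mathcal W_\emptyset=\dim\mathcal W'=(\beta-1)^2\omega .$$

Hence $S=N\sigma\omega$ and $T=(\sigma+(\beta-1)^2)\omega$. Lemma 1 gives (5). ■

## IV. Generalization to Arbitrary $L$ and $K$

### A. Main Result

Let $r=LK-\beta$, and let $\sigma$ be as in (5).

*Lemma 6:* For arbitrary $L$ and $K$,

$$d_{\rm sum}\ge\frac{2N}{1+(\beta-1)^2/(L\sigma)}\qquad\text{if }2\le\beta\le K-2, \tag{7a}$$

$$d_{\rm sum}\ge LKM-\frac{LMr(r-1)}{\beta+L(r-1)}\qquad\text{if }1\le r\le K-1, \tag{7b}$$

$$d_{\rm sum}\ge\frac{2N}{1+\beta/(LK)}\qquad\text{if }1\le\beta\le LK. \tag{7c}$$

The first two bounds extend Lemmas 4 and 3, and they control the two ends where the loss is small. The elementary bound (7c) covers the range between them. Together they give the main theorem.

*Theorem 7:* For every $L\ge1$, every $K\ge2$ and every integer $\beta\in[1,LK]$,

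$$d_{\rm cut}-d_{\rm ub}\ \le\ d_{\rm cut}-d_{\rm sum}\ \le\ 2\,(d_{\rm cut}-d_{\rm ub}). \tag{8}$$

The next statement does not require $\beta$ to be an integer.

*Corollary 8:* For $2\le\beta\le K/2$,

$$d_{\rm sum}=2N\left(1-\Theta\left(\frac{\beta^2}{LK^2}\right)\right),$$

with absolute implied constants.

*Proof:* In (3), take $s=\lfloor\beta\rfloor$, for which $s(s-1)\ge2\beta^2/9$. In (7a), use $\sigma\ge\binom{\lfloor K/2\rfloor}2$ and $K\ge4$. ■

### B. Proof of Lemma 6

*1) Bound (7a):* Follow Subsection III-D, taking the tensor product over the ordinary users of all clusters. Keep $\mathcal W_{kl}$ only when $k$ and $l$ are partners. The retained index sets are closed under taking subsets, so the deleted slots again span an invariant subspace.

Give each cluster its own hubs and its own copy $\mathcal W'$, and perform exchanges (a)–(c) within each cluster. Different clusters overlap only in $\mathcal W_\emptyset$, which the relay ignores. Therefore $S=NL\sigma\omega$ and $T=(L\sigma+(\beta-1)^2)\omega$.

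*2) Bound (7b):* Follow Subsection III-C with $R=rM$, letting $\mathbf B$ span $\mathrm{null}([\mathbf H_1,\dots,\mathbf H_{LK}])$. All clusters use the same $K$ early slots. In slot $l$, the $l$-th user of each cluster plays the part of user $l$ for its cluster, and owns $R-M$ scalars in Property 1.

A zero early output again forces the stacked input to equal $-\mathbf B\mathbf c$. The rest of Step 1, and all of Step 2, then apply to each cluster separately. Each copy carries $LK((K-1)M+R)$ symbols in $K+LK(R-M)/N$ slots. Thus

$$d_{\rm sum}\ge\frac{LN(K-1+r)}{\beta+L(r-1)},$$

which equals (7b).

*3) Bound (7c):* In one early slot, each user sends $M$ symbols for the next user of its cluster, in cyclic order. That partner owns $M$ return symbols. Property 1 delivers the $LKM$ sums in $LKM/N$ late slots, and Lemma 1 gives (7c). ■

### C. Proof of Theorem 7

The left inequality is Lemma 2. Since $d_{\rm ub}\le d^*\triangleq 2N/(1+\gamma_\beta)$, it suffices to prove the right inequality with $d^*$ in place of $d_{\rm ub}$. The cut-set bound is achieved at $\beta=1$ and at $\beta=LK$, so assume $1<\beta<LK$.

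Write $\beta=jK+s'$ with $0\le s'<K$, and put

$$\beta'=LK\gamma_\beta=\beta-\frac{s'(K-s')}{K-1}.$$

*1) Case of $\beta\le LK/2$:* Here $d_{\rm cut}=2N$. It is enough to show that $d_{\rm sum}\ge2N/(1+2\gamma_\beta)$, because $\frac{2\gamma}{1+2\gamma}\le\frac{2\gamma}{1+\gamma}$.

If $\beta\le K/2$, then $\sigma=\binom{K-1}2+\binom\beta2$, and so

$$\frac{(\beta-1)^2}{L\sigma}\le\frac{2(\beta-1)^2}{L(K-1)(K-2)}\le\frac{2\beta(\beta-1)}{LK(K-1)}=2\gamma_\beta .$$

The claim follows from (7a).

If $\beta>K/2$, then $\beta'\ge\beta/2$. For $j=0$ this holds because $\beta'=\beta\frac{\beta-1}{K-1}$ and $2\beta\ge K+1$. For $j\ge1$ it holds because $\beta'\ge jK$. The claim follows from (7c).

*2) Case of $\beta>LK/2$:* Here $d_{\rm cut}=LKM$, and

$$d_{\rm cut}-d^*=LKM\,\frac{r-(\beta-\beta')}{LK+\beta'}. \tag{9}$$

If $r\ge K$, then $\beta-\beta'\le K/2\le r/2$. So (9) is at least half of $LKMr/(LK+\beta)$, which is the loss in (7c).

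If $1\le r\le K-1$, then $s'=K-r$, and the numerator in (9) equals $\frac{r(r-1)}{K-1}$. Hence (9) is at least $\frac{Mr(r-1)}{2(K-1)}$. The loss in (7b) is at most $\frac{Mr(r-1)}{K-1}$, because $\beta+L(r-1)=L(K-1)+(L-1)r$. ■

## V. Conclusion

We showed that a generic constant channel can emulate any commuting triangular coupling of time slots without losing DoF. For the MIMO mRC with pairwise data exchange, this gives the DoF capacity of the $K$-user Y channel to within a factor of $7/8$. For arbitrary $L$ and $K$ and integer $N/M$, it gives the loss relative to the cut-set bound to within a factor of two.

We have not determined the exact DoF capacity in general. For a fixed integer $\beta$ and $K\to\infty$, our scheme sacrifices $(\beta-1)^2$ times the signal space of one pair, while the outer bound requires $\binom\beta2$ times that space. These agree at $\beta=2$, and we do not know the correct coefficient for $\beta\ge3$. Like real interference alignment, our schemes also need exact channel knowledge and very high power.

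## Appendix A
## Proof of Lemma 1

*1) Removing the coupling:* Let $\mathbb D$ be the ring of differential operators $\sum_\alpha a_\alpha\partial^\alpha$ in $t_1,\dots,t_\nu$, with coefficients $a_\alpha\in\mathbb F$. In multi-index notation, define

$$\boldsymbol\Theta=\sum_\alpha\frac1{\alpha!}\boldsymbol\Delta^\alpha\partial^\alpha\in\mathbb D^{T\times T}.$$

The sum is finite, and $\boldsymbol\Theta-\mathbf I$ is strictly lower triangular. Hence $\boldsymbol\Theta$ is invertible over $\mathbb D$.

The product rule gives $\partial^\alpha t_i=t_i\partial^\alpha+\alpha_i\partial^{\alpha-e_i}$. Commutativity gives $\boldsymbol\Delta^\alpha=\boldsymbol\Delta_i\boldsymbol\Delta^{\alpha-e_i}$ when $\alpha_i\ge1$. Together they yield a form of Taylor's formula,

$$\boldsymbol\Theta\,t_i=(t_i\mathbf I+\boldsymbol\Delta_i)\,\boldsymbol\Theta .$$

Put $\widetilde{\mathbf U}_k=(\mathbf I_M\otimes\boldsymbol\Theta^{-1})\mathbf U_k$ and $\widetilde{\boldsymbol\Phi}=\boldsymbol\Phi(\mathbf I_N\otimes\boldsymbol\Theta)$. Then (2) becomes

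$$\widetilde{\boldsymbol\Phi}\,(\mathbf H_k\otimes\mathbf I_T)\,\widetilde{\mathbf U}_k=\boldsymbol\Sigma_k, \tag{10}$$

where $\boldsymbol\Sigma_k$ is the 0/1 matrix that places each symbol of user $k$ in its sum. This is an identity for $T$ ordinary uses of the uplink.

The map that fixes $\mathbb F$, sends $\partial_i$ to $-\partial_i$ and reverses products is an anti-automorphism of $\mathbb D$. Combine it with transposition and denote the result by $*$. From (10),

$$\widetilde{\mathbf U}_k^*\,(\mathbf H_k^T\otimes\mathbf I_T)\,\widetilde{\boldsymbol\Phi}^*=\boldsymbol\Sigma_k^T. \tag{11}$$

In (11), let the indeterminates stand for the entries of the $\mathbf G_k$. If the relay precodes the sums by $\widetilde{\boldsymbol\Phi}^*$, each user obtains exactly the sums in which it takes part.

*2) Modulation:* We use the following consequence of [14, Theorem 1.1]. Let $f_1,\dots,f_n$ be holomorphic on $\mathbb C^\nu$, with $1,f_1,\dots,f_n$ linearly independent over $\mathbb R$. For almost every $\mathbf h$ and every $v>(n-1)/2$, the inequality

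$$\Big|a_0+\sum_{i=1}^n a_if_i(\mathbf h)\Big|\le\Big(\max_{i\ge1}|a_i|\Big)^{-v}$$

has finitely many integer solutions with $(a_1,\dots,a_n)\ne\mathbf 0$.

Let $\mathcal P(D,q)$ be the set of integer polynomials with degree less than $D$ in each variable and coefficients in $[-q,q]$. Draw the entries of $\mathbf w_k$ from $\mathcal P(D,q)$. Choose a nonzero $\delta\in\mathbb Z[t_1,\dots,t_\nu]$ such that all the operators $\delta\widetilde{\mathbf U}_k$ and $\delta\widetilde{\boldsymbol\Phi}^*$ have integer polynomial coefficients.

The entries of

$$\delta\widetilde{\mathbf U}_k\mathbf w_k\qquad\text{and}\qquad\delta\sum_k(\mathbf H_k\otimes\mathbf I_T)\widetilde{\mathbf U}_k\mathbf w_k \tag{12}$$

then lie in $\mathcal P(D+c,c'q)$, as do their downlink counterparts. Here $c$ is independent of $D$ and $q$, and $c'$ is independent of $q$.

Let $\mu=(D+c)^\nu$, and let $\mathbf h$ be the vector of actual uplink coefficients. Apply the quoted result to the $\mu-1$ nonconstant monomials, with $v=(\mu-1)/2$. Almost surely, no nonzero integer polynomial vanishes at $\mathbf h$. Hence, almost surely and for every $D$, there is $\kappa>0$ independent of $q$ such that

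$$|p(\mathbf h)-p'(\mathbf h)|\ge\kappa\,q^{-(\mu-1)/2}$$

for all distinct $p,p'\in\mathcal P(D+c,c'q)$.

User $k$ transmits $q^{\mu/2}$ times the value of $\delta\widetilde{\mathbf U}_k\mathbf w_k$ at $\mathbf h$. This takes power $O(q^{\mu+2})$, and we choose the largest $q$ that $P$ allows. At each relay antenna and in each slot, distinct polynomials give noiseless outputs at least $\kappa\sqrt q$ apart.

Whenever all noise samples have modulus below $\kappa\sqrt q/2$, the relay recovers the second vector in (12). It divides by $\delta$ and applies $\widetilde{\boldsymbol\Phi}$. By (10), it obtains the sums, which lie in $\mathcal P(D,2q)$. A result outside this set is replaced by zero.

During the next block of $T$ slots, the relay forwards the sums in the same way, using (11). Each user then subtracts its own symbols.

*3) Reliability and rate:* A block is delivered correctly whenever its uplink and downlink noise samples are small. These events are independent across blocks, and have probability at least $1-\eta$, where $\eta\to0$ as $q\to\infty$.

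Protect each message by an outer code of relative distance $3\eta$. The error probability then vanishes as the code length grows. By the Gilbert–Varshamov bound, the code costs at most a fraction $3\eta$ of the rate, plus one bit per block.

Each block delivers $2S$ polynomials of $D^\nu\log(2q+1)$ bits each. Therefore

$$d_{\rm sum}\ge\frac{2S}T\cdot\frac{D^\nu}{(D+c)^\nu+2}.$$

Letting $D\to\infty$ completes the proof. ■

## Appendix B
## Proof of Lemma 2

Number the users cluster by cluster, and let $N'=\max(N,sM)$. Choose $\mathbf A\in\mathbb C^{N\times N'}$ of rank $N$ whose first $sM$ columns are $[\mathbf H_1,\dots,\mathbf H_s]$. For $k\le s$, let $\widetilde{\mathbf H}_k$ be the $k$-th block of $M$ columns of $\mathbf I_{N'}$. For $k>s$, let it solve $\mathbf A\widetilde{\mathbf H}_k=\mathbf H_k$.

For small $\epsilon>0$, write $\mathbf z_R=\mathbf A\tilde{\mathbf z}+\mathbf z'$, where $\tilde{\mathbf z}\sim\mathcal{CN}(\mathbf 0,\epsilon\mathbf I)$ and $\mathbf z'$ is an independent Gaussian vector. Then

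$$\mathbf y_R=\mathbf A\tilde{\mathbf y}+\mathbf z',\qquad\tilde{\mathbf y}=\sum_k\widetilde{\mathbf H}_k\mathbf x_k+\tilde{\mathbf z}.$$

Consider codes of length $n$ with vanishing error probability. Give an observer $\tilde{\mathbf y}^n$ and side information $\mathcal G$, consisting of $\mathbf z'^{\,n}$, all downlink noises, and the messages $W_{kl}$ with $k>\max(l,s)$. The observer can reconstruct the relay's signals and every $\mathbf y_k^n$.

For $k=LK,LK-1,\dots,s+1$ in turn, the observer knows all outgoing messages of user $k$ and can run that user's decoder. It thereby decodes the set $\mathcal V$ of all messages with an endpoint above $s$.

Now fix $\tilde{\mathbf y}^n$, $\mathcal G$ and $\mathcal V$. The inputs of the users $k>s$ are determined, and the input of each user $k\le s$ is a function of its own messages. These $s$ users occupy disjoint coordinates of $\tilde{\mathbf y}$, with independent noises. The likelihood therefore factors over them, and their message tuples are conditionally independent.

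For partners $k,l\le s$, further conditioning on the messages of user $l$ thus leaves the entropy of $W_{kl}$ unchanged. With those messages the observer could run the decoder of user $l$. Fano's inequality gives

$$H(W_{kl}\mid\tilde{\mathbf y}^n,\mathcal G,\mathcal V)=o(n).$$

Let $\mathcal M$ be the set of messages outside $\mathcal G$. We conclude that

$$H(\mathcal M)\le I(\mathcal M;\tilde{\mathbf y}^n\mid\mathcal G)+o(n)\le n\big(N'\log P+O(1)\big)+o(n).$$

The set $\mathcal M$ contains a fraction $(1+\gamma_s)/2$ of all messages. Averaging over all cluster-by-cluster numberings gives $d_{\rm sum}\le2N'/(1+\gamma_s)$. The choices $s=0$ and $s=LK$ show that $d_{\rm ub}\le d_{\rm cut}$. ■
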